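\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title[Determination of the costs in a mean field game]
{Determination of the running and terminal costs in a mean field game
from the initial density and lateral data}
\author{Claude}
\date{Autonomous unpublished manuscript}

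\begin{document}

\begin{abstract}
We study a nonlinear second-order mean field game system whose Hamiltonian is
strictly convex in the momentum and analytic in the momentum and the density.
We prove that the initial density and the lateral Cauchy data of one
equilibrium, recorded over an arbitrarily short time interval, determine both
a spatially varying running cost and the terminal cost. No spatial data at an
intermediate time are used. We also prove logarithmic stability and show that
this type of modulus is optimal. The same theorems give uniqueness and
stability, in any dimension, for the inverse coefficient problem with data at
the initial time for parabolic equations with analytic semilinear terms.
For quadratic Hamiltonians we give versions in which only the density is
observed. The main tool is a Carleman estimate on a circle in the complex
time plane.
\end{abstract}

\maketitle

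\section{Introduction}

Mean field games describe Nash equilibria among a continuum of players; see
Lasry and Lions \cite{LL}. In a standard model, the value function $u$ and the
density $m$ satisfy
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&-\pa_tu-\Delta u+H(x,\nabla u,m)=V(x),\\
&\pa_tm-\Delta m-\dv\bigl(m\nabla_pH(x,\nabla u,m)\bigr)=0,\qquad 0<t<T.
\end{aligned}\right.
\end{equation}
Given $H(x,p,m)$, the game is specified by the running cost $V$, the terminal
cost $u(\cdot,T)$ and the initial density $m(\cdot,0)$. An observer can count
the initial population but does not know the costs. This leads to the
following question for a smooth bounded domain $\Omega\subset\R^d$.

\smallskip
\noindent{\bf Inverse cost problem.}
{\it Determine $V$ and $u(\cdot,T)$ from $m(\cdot,0)$ and the lateral Cauchy
data of a single solution on $\pa\Omega$.}
\smallskip

Liu, Mou and Zhang \cite{LMZ} recover running and terminal costs from
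infinitely many equilibria. For a single equilibrium the available method is
that of Bukhgeim and Klibanov \cite{BK}, and it has required spatial data which
are not part of the game. Imanuvilov, Liu and Yamamoto \cite{ILY}, following
\cite{IY98}, prove Lipschitz stability for sources in the linearized system
when $u(\cdot,t_0)$ and $m(\cdot,t_0)$ are known throughout $\Omega$ at a time
$0<t_0<T$. The coefficient problems of Klibanov \cite{K23} and of Imanuvilov
and Yamamoto \cite{IYmfg} also use an intermediate time. Klibanov, Li and Liu
\cite{KLL} use instead both $u$ and $m$ at both $t=0$ and $t=T$.

The obstacle is already present for one parabolic equation, where the case
$t_0=0$ is a long-standing problem \cite{K13}. For linear equations with
time-independent coefficients, Klibanov \cite{K92} and Imanuvilov and Yamamoto
\cite{IY22} prove uniqueness under geometric conditions by transforming to a
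wave equation. In \cite{IY23} the geometric condition is replaced by very fast
decay of the Fourier coefficients of the initial value. These arguments depend
on linearity. For a nonlinear equation in one dimension, see Roques and
Cristofol \cite{RC}. Stability for $t_0=0$ is stated as open, even for a linear
equation, in \cite{IY22} and \cite[Section 3.1]{KLL}.

In this article we prove uniqueness and stability for the inverse cost problem
for the nonlinear system. In order to include a single equation, we treat
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\pa_tu-\Delta u+H(x,Z)=V(x)R(x,Z),\\
&\pa_tm-\Delta m-\dv B(x,Z)=0,\qquad Z:=(u,\nabla u,m),
\end{aligned}\right.
\end{equation}
in $X\times(0,T)$, with known $H$, $R$ and $B=(B_1,\dots,B_d)$. Let $\nu$ be
the outward unit normal to $\pa\Omega$. We allow either of two settings.
\begin{itemize}
\item[(N)] $X=\Omega$, and $\pa_\nu u=(\nabla m+B(x,Z))\cdot\nu=0$ on
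$\pa\Omega\times(0,T)$.
\item[(P)] $X=\R^d/\mathbb Z^d$. Functions on $X$ are regarded as periodic
functions on $\R^d$, and $\Omega$ is the region under investigation.
\end{itemize}
Our structural assumption is the following.
\begin{itemize}
\item[(A)] There is an open set $\mathcal O\subset\mathbb C^{d+2}$ containing
$\R^{d+1}\times(0,\infty)$ such that $H,R,B$ are $C^\infty$ on
$\ov X\times\mathcal O$, holomorphic in $Z$, and real for real $Z$.
\end{itemize}
No analyticity in $x$ is assumed. For example, $H$ may be a sum of terms
$\kappa(x)|p|^2m^{-a}$, $(1+|p|^2)^a$, $-m^a$ and $-\log m$. If $R=m$, then $V$
is a coupling coefficient.

Fix an integer $N\ge d+10$ and $M\ge1$. Let $\cS(N,M)$ be the set of real
solutions $(V,u,m)$ such that
\[
\|V\|_{C^N(\ov X)}+\|(u,m)\|_{C^{N+2}(\ov X\times[0,T])}\le M,\qquad m\ge 1/M.
\]
We compare two elements $(V_k,u_k,m_k)$, $k=1,2$, and always write
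\[
f=V_1-V_2,\qquad w=u_1-u_2,\qquad v=m_1-m_2 .
\]
Let $t_0\in\{0,T\}$. We assume
\begin{gather}
|R(x,Z_2(x,t_0))|\ge 1/M\quad\text{for }x\in\ov\Omega,\label{nonzero}\\
\text{if $t_0=0$:}\quad\sum_{i,j=1}^d\pa_{p_j}B_i\,\xi_i\xi_j>0\quad
\text{on }\ov\Omega\times\R^{d+1}\times(0,\infty),\quad
\xi\in\R^d\setminus\{0\}.\label{convex}
\end{gather}
For \eqref{mfg}, condition \eqref{nonzero} is automatic, and \eqref{convex}
says that $\nabla_p^2H$ is positive definite. Let $I\subset(0,T)$ be any
non-empty open interval and let $\Gamma\subset\pa\Omega$ be relatively open.
The data are measured by
\[
D(\Gamma)=\|(w,\pa_\nu w,v,\pa_\nu v)\|_{L^2(\Gamma\times I)},\qquad
D_0=\begin{cases}\|v(\cdot,0)\|_{H^2(\Omega)}&\text{if }t_0=0,\\
\|w(\cdot,T)\|_{H^2(\Omega)}&\text{if }t_0=T.\end{cases}
\]
Under (N), the Dirichlet data on $\Gamma\times I$ determine the normal
derivatives there.

\begin{theorem}[uniqueness]\label{T1}
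Assume {\rm(A)}, \eqref{nonzero} and \eqref{convex}. Let $\Omega_\Gamma$ be the
part of $\Omega$ outside the convex hull of $\pa\Omega\setminus\Gamma$.
If $D_0=D(\Gamma)=0$, then
\[
V_1=V_2\ \text{ in }\Omega_\Gamma,\qquad
(u_1,m_1)=(u_2,m_2)\ \text{ in }\Omega_\Gamma\times[0,T].
\]
\end{theorem}

The conclusion holds in all of $\Omega$ if $\Gamma=\pa\Omega$, or if
$\pa\Omega\setminus\Gamma$ lies in a hyperplane. The case $t_0=0$ answers the
inverse cost problem. The case $t_0=T$ recovers the running cost and the
initial density from the terminal cost. We assume no smallness, no monotonicity
of the coupling, and no uniqueness of the equilibrium.

\begin{theorem}[logarithmic stability]\label{T2}
{\rm(i)} Assume {\rm(A)}, \eqref{nonzero} and \eqref{convex}. There is $C>0$,
independent of the two elements of $\cS(N,M)$, such that
\begin{multline*}
\|V_1-V_2\|_{L^2(\Omega)}+\max_{0\le t\le T}\|(w,v)(\cdot,t)\|_{L^2(\Omega)}^2\\
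\le CD_0+C\left[\log\left(e+\frac1{D(\pa\Omega)}\right)\right]^{-(N-d-9)}.
\end{multline*}
{\rm(ii)} Consider \eqref{mfg} and {\rm(N)} with $\Omega=(0,1)$, $H=p^2/2$ and
$I=(0,T)$. For each $N$ there are $M,\ell,C>0$ such that, for every large
integer $j$, two elements of $\cS(N,M)$ satisfy $m_k(\cdot,0)=1$,
$u_k(\cdot,T)=0$ and
\[
D(\pa\Omega)\le C2^{-j},\qquad \|V_1-V_2\|_{L^2(\Omega)}\ge C^{-1}j^{-\ell}.
\]
\end{theorem}

By (ii), the modulus in (i) cannot be better than a power of the logarithm.
We do not claim that the power in (i) is sharp.

Taking $B=0$, $m=1$, $t_0=T$ and reversing time, we obtain a result for the
classical problem with data at the initial time.

\begin{corollary}
Consider
\[
\pa_tu=\Delta u-H(x,u,\nabla u)+V(x)R(x,u,\nabla u)
\]
with zero Neumann or periodic boundary conditions. Assume {\rm(A)} and
$|R(x,u_2,\nabla u_2)|\ge1/M$ on $\ov\Omega$ at $t=0$. Then Theorems \ref{T1}
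and \ref{T2}{\rm(i)} hold with $D_0=\|(u_1-u_2)(\cdot,0)\|_{H^2(\Omega)}$.
\end{corollary}

This includes a linear potential ($R=u$) and the growth rate in the
Fisher--KPP equation ($R=u(1-u)$). To our knowledge the uniqueness is new for
nonlinear equations with $d\ge2$, and the stability is new also for the linear
potential.

For a quadratic Hamiltonian the lateral observation of $u$ can be dropped.

\begin{theorem}[observation of the density]\label{T3}
Consider \eqref{mfg} and {\rm(N)} with $H=\frac12|p|^2-F(x,m)$, where $F$ is
smooth. Let $\omega\subset\Omega$ be any non-empty open set.

{\rm(i)} Assume {\rm(A)}. Let $G$ be a smooth domain with
$\omega\subset G\subset\Omega$ and $\pa\Omega\subset\pa G$. Suppose that
$V_1=V_2$ in $G$ and $u_1(\cdot,T)=u_2(\cdot,T)$ in $\omega$. If $m_1=m_2$ on
$\Omega\times\{0\}$ and on $\omega\times I$, then
$(V_1,u_1,m_1)=(V_2,u_2,m_2)$.

{\rm(ii)} Without {\rm(A)}, for each $\tau\in(0,T)$ there is $C>0$, independent
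of the two elements of $\cS(N,M)$, such that
\[
\|f\|_{L^2(\Omega)}\le C\bigl(\|f\|_{H^1(\omega)}
+\|(w,v)(\cdot,T)\|_{H^2(\Omega)}+\|v\|_{H^3(\omega\times(T-\tau,T))}\bigr).
\]
\end{theorem}

In (i) the set $G$ may be an arbitrarily thin connected boundary layer.
Part (ii) shows that, for a known terminal cost, observing the final density
restores Lipschitz stability from a small subdomain on which $V$ is known.

We note three limitations. We do not prove uniqueness in all of $\Omega$ from
an arbitrary $\Gamma$ without further information; for a linear equation,
\cite{IY22,IY23} allow subboundaries which Theorem \ref{T1} does not.
Nonlocal couplings are not covered. Finally, under (N), smoothness up to
$t=0,T$ entails compatibility conditions. Under (P) there are none, and
classical solutions with smooth data are smooth by the Schauder theory.

The proofs of Theorems \ref{T1} and \ref{T2}(i) rest on two facts.
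\begin{itemize}
\item A solution need not be analytic at $t=0$. Nevertheless it extends
holomorphically to a disc with diameter $[0,2r]$, with bounded derivatives up
to the boundary circle. Thus $t=0$ lies on a closed curve of complex times.
\item On this circle both $\pa_t-\Delta$ and $\pa_t+\Delta$ satisfy a Carleman
estimate with a convex weight independent of $t$. Since a circle has no ends,
no initial or final terms appear.
\end{itemize}
Time analyticity in sectors is classical (e.g., Henry \cite{He}), but a sector
does not contain such a circle. Where the circle meets the real axis, the
operators are of Schr\"odinger type, and convexity plays the same role as in
Baudouin and Puel \cite{BP}. A time-independent weight with cancelling end
terms is used on a real interval in \cite{KLL}. We eliminate $f$ by division
and differentiation in $t$, as in \cite{BK}.

Section 2 constructs the holomorphic extension. Section 3 contains the Carleman
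estimate and the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are
proved in Sections 4 and 5. Constants are always uniform on $\cS(N,M)$.

\section{Extension of solutions to a disc in the complex time plane}

For solutions in $\cS(N,M)$, the values of $Z$ lie in a fixed compact convex
set $K\subset\R^{d+1}\times(0,\infty)$. Fix a compact convex complex
neighborhood $K'\subset\mathcal O$ of $K$, and set
\[
n=N-2-\lfloor d/2\rfloor\ge9 .
\]

\begin{lemma}\label{L1}
Assume {\rm(A)}. There are $\delta_0\in(0,1]$ and $C>0$ with the following
property. Let $\DD\subset\mathbb C$ be an open disc with diameter
$[t_1,t_2]\subset[0,T]$, where $\delta:=t_2-t_1\le\delta_0$. Then every
solution in $\cS(N,M)$ extends from $[t_1,t_2]$ to a solution of \eqref{sys} on
$\ov X\times\ov\DD$ which is holomorphic in $t\in\DD$. Moreover $Z$ has values
in $K'$, and $\|Z\|_{C^n(\ov X\times\ov\DD)}\le C$.
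\end{lemma}

\begin{proof}
We treat the time derivatives of $U=(u,m)$ as independent unknowns. In this way
no compatibility conditions have to be preserved by the iteration.

\smallskip\noindent{\it First Step: the differentiated system.}
Sobolev spaces in this proof are complex and are taken over $X$. Let
$\cA=-\Delta$ with the Neumann or periodic condition, and define
$\Dv:(L^2)^d\to(H^1)'$ by $\langle\Dv g,\psi\rangle=-\int_Xg\cdot\nabla\psi\,dx$.
With $F=VR-H$, the system and its boundary conditions read
\[
-\pa_tu+\cA u=F(x,Z),\qquad \pa_tm+\cA m=\Dv B(x,Z).
\]
By elliptic regularity,
\begin{equation}\label{ell}
(1+\cA)^{-1}:H^k\to H^{k+2},\qquad (1+\cA)^{-1}\Dv:(H^k)^d\to H^{k+1}
\end{equation}
are bounded for integers $k\ge0$. The spectral theorem and duality give
\begin{equation}\label{semi}
\|e^{-\zeta\cA}\|_{L^2\to H^1}+\|e^{-\zeta\cA}\Dv\|_{L^2\to L^2}
\le C(\re\zeta)^{-1/2},\qquad 0<\re\zeta\le1 .
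\end{equation}

Define $F_j$ by the chain rule, $\pa_t^j[F(x,Z)]=F_j(Z,\pa_tZ,\dots,\pa_t^jZ)$,
and define $B_j$ likewise. For $j\ge1$, $F_j(Z^0,\dots,Z^j)$ is a sum of terms
\[
\pa_Z^lF(x,Z^0)[Z^{j_1},\dots,Z^{j_l}],\qquad j_i\ge1,\quad j_1+\dots+j_l=j.
\]
Let $k\in\{N-1,N\}$. Since $k>d/2$, multiplication is bounded from
$H^{k-a}\times H^{k-b}$ to $H^{k-a-b}$ when $a,b\ge0$ and $a+b\le k$. Also
$Z^0\mapsto\pa_Z^lF(\cdot,Z^0)$ is bounded and holomorphic from a small ball
about $Z(t_1)$ in $H^k$ into $H^k$. Hence, for $j\le k$,
\begin{equation}\label{nem}
F_j,B_j:\ \textstyle\prod_{i=0}^jH^{k-i}\to H^{k-j}
\quad\text{are bounded, holomorphic and Lipschitz}
\end{equation}
on a ball of uniform radius about $(\pa_t^iZ(t_1))_{i\le j}$.

\smallskip\noindent{\it Second Step: a contraction.}
Put $\cH_k=H^{k+1}\times H^k$. Consider tuples $\mathbf U=(U^0,\dots,U^N)$ of
bounded holomorphic functions $U^j=(u^j,m^j):\DD\to\cH_{N-j}$, where
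superscripts are indices. Set $Z^j=(u^j,\nabla u^j,m^j)$. For $j<N$ let
\[
\wt U^j(t)=\pa_t^jU(t_1)+\int_{t_1}^tU^{j+1}(\zeta)\,d\zeta\in\cH_{N-1-j},
\]
and form $\wt Z^j$ from $\wt U^j$. All integrals are along line segments.
Define $\Phi(\mathbf U)=(\Phi^0,\dots,\Phi^N)$ as follows. For $j<N$,
\[
\Phi^j=(1+\cA)^{-1}
\begin{pmatrix}u^{j+1}+\wt u^j+F_j(\wt Z^0,\dots,\wt Z^j)\\
-m^{j+1}+\wt m^j+\Dv B_j(\wt Z^0,\dots,\wt Z^j)\end{pmatrix},
\]
while
\[
\Phi^N(t)=\begin{pmatrix}
e^{-(t_2-t)\cA}\pa_t^Nu(t_2)
+\int_t^{t_2}e^{-(\zeta-t)\cA}F_N(Z^0,\dots,Z^N)(\zeta)\,d\zeta\\[3pt]
e^{-(t-t_1)\cA}\pa_t^Nm(t_1)
+\int_{t_1}^te^{-(t-\zeta)\cA}\Dv B_N(Z^0,\dots,Z^N)(\zeta)\,d\zeta
\end{pmatrix}.
\]
The shape of the disc enters through the inequality
$|t-t_i|^2\le\delta|\re(t-t_i)|$ for $t\in\DD$ and $i=1,2$. It gives
\begin{equation}\label{chord}
\int_0^1\frac{|t-t_i|\,d\sigma}{(\sigma|\re(t-t_i)|)^{1/2}}\le2\sqrt\delta .
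\end{equation}
By \eqref{semi} and \eqref{chord}, the two integral operators in $\Phi^N$ send
bounded holomorphic $L^2$-valued functions to bounded holomorphic functions
with values in $H^1$ and $L^2$ respectively. Their norms are at most
$C\sqrt\delta$.

Choose $C_0\ge1$ bounding $(1+\cA)^{-1}:\cH_k\to\cH_{k+1}$ for $0\le k<N$, and
use the norm
\[
\|\mathbf U\|_*=\max_{0\le j\le N}(4C_0)^j\sup_t\|U^j(t)\|_{\cH_{N-j}} .
\]
Let $\mathbf U_*=(\pa_t^jU(t_1))_{j\le N}$, regarded as a constant tuple. Fix
$\rho>0$ so small that on the ball $\|\mathbf U-\mathbf U_*\|_*\le\rho$ the
values of $Z^0$ lie in $K'$ and \eqref{nem} applies with $k=N$. On this ball
$\wt U^j-\pa_t^jU(t_1)=O(\delta)$ in $\cH_{N-1-j}$. So, for small $\delta$,
\eqref{nem} applies to the $\wt Z^j$ with $k=N-1$. The map
$\mathbf U\mapsto\wt U^j$ has Lipschitz constant $O(\delta)$. Together with
\eqref{ell}, this yields
\[
\|\Phi(\mathbf U)-\Phi(\mathbf U')\|_*
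\le\bigl(\tfrac14+C\sqrt\delta\bigr)\|\mathbf U-\mathbf U'\|_* .
\]

We also have $\|\Phi(\mathbf U_*)-\mathbf U_*\|_*\le C\sqrt\delta$. For the
components $j<N$, this follows from the differentiated equations at $t=t_1$.
For $j=N$, use $|e^{-\zeta\lambda}-1|\le2|\zeta\lambda|^{1/2}$ for
$\re\zeta\ge0$ and $\lambda\ge0$. Indeed, $\pa_t^Nu(t_2)$ is bounded in the
domain of $\cA$, $\pa_t^Nm(t_1)$ is bounded in $H^1$, and
$\|\pa_t^Nu(t_2)-\pa_t^Nu(t_1)\|_{H^1}\le C\delta$.
Thus, for small $\delta_0$, the map $\Phi$ is a contraction of the ball into
itself. Let $\mathbf U$ be its fixed point.

\smallskip\noindent{\it Third Step: identification.}
The same estimates make $\Phi$ a contraction of the corresponding ball of
bounded continuous tuples on $(t_1,t_2)$. The restriction of $\mathbf U$ is a
fixed point there. So is $(\pa_t^jU)_{j\le N}$, by the differentiated equations
and Duhamel's formula. It belongs to the ball because its distance from
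$\mathbf U_*$ is $O(\delta)$. Hence the two coincide.

Therefore $U^0$ extends $U$. By the identity theorem, $U^j=\pa_t^jU^0$ and
\eqref{sys} holds in $\DD$. For $j\le n$, the function $\pa_t^jZ$ is uniformly
Lipschitz on $\DD$ with values in $H^{N-1-j}\subset C^{n-j}(\ov X)$. This gives
the extension to $\ov\DD$ and the stated bound.
\end{proof}

We call the discs in Lemma \ref{L1} {\it admissible}. A non-empty intersection
of two of them is convex and contains a real interval. So the extensions agree,
and $u,m$ are holomorphic and uniformly bounded on the union $\mathcal G$ of
all admissible discs. This is a connected open set containing $(0,T)$.

\section{Carleman estimate on a circle and the proof of Theorem \ref{T1}}

Let $\varphi\in C^\infty(\ov\Omega)$ have a positive definite Hessian and a
non-vanishing gradient on $\ov\Omega$. Let $\gamma$ be a circle
$t=t_c+re^{i\theta}$ with $0<r\le1$. On $\gamma$ we define
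$\pa_t=(ire^{i\theta})^{-1}\pa_\theta$. For the functions in Lemma \ref{L1} this
agrees with the complex derivative. For $a=a(x)$ and $W=W(x,t)$, set
\begin{gather*}
|a|_k^2=\sum_{|\alpha|\le k}\int_\Omega|\pa_x^\alpha a|^2e^{2s\varphi}dx,\qquad
\|W\|_k^2=\frac1{2\pi}\int_0^{2\pi}|W(\cdot,t)|_k^2\,d\theta,\\
\cB(W)=\|(W,\pa_\nu W)\|_{C^2(\pa\Omega\times\gamma)} .
\end{gather*}
Fix a closed set $\Sigma\subset\pa\Omega$ and a number $\beta$ with
$\varphi<\beta$ on $\Sigma$. In this section $C$ is independent of both $s$ and
$r$. The constant $C_1$ is independent of $s$, but may depend on
$r,\Sigma,\beta$.

\begin{lemma}[Carleman estimate on a circle]\label{L2}
There is $s_0\ge1$, depending only on $\Omega$ and $\varphi$, such that
\[
s\|W\|_1^2+\frac sr\max_{t\in\gamma}|W(\cdot,t)|_0^2
\le C\|(\pa_t\pm\Delta)W\|_0^2+C_1e^{2s\beta}\cB(W)^2
\]
for all $s\ge s_0/r$ and all $W\in C^3(\ov\Omega\times\gamma)$ whose Cauchy
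data $(W,\pa_\nu W)$ are supported in $\Sigma\times\gamma$.
\end{lemma}

\begin{proof}
First let $W$ be smooth and compactly supported in $\Omega\times\gamma$. Put
$Y=e^{s\varphi}W$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to the unweighted
space $L^2(dx\,d\theta/2\pi)$, and set $\mathcal E=\|\nabla Y\|^2+s^2\|Y\|^2$.
The conjugated operator is $P=\pa_t\pm L$, where
\[
L=L_++L_-,\qquad L_+=\Delta+s^2|\nabla\varphi|^2,\qquad
L_-=-2s\nabla\varphi\cdot\nabla-s\Delta\varphi .
\]
Here $L_+$ is symmetric and $L_-$ is skew-symmetric. Since $\pa_t$ commutes
with $L^*$, we have $(\pa_tY,LY)=(L^*Y,\pa_t^*Y)$. Therefore
\begin{equation}\label{comm}
\|PY\|^2-\|P^*Y\|^2=\bigl(\|LY\|^2-\|L^*Y\|^2\bigr)
+\bigl(\|\pa_tY\|^2-\|\pa_t^*Y\|^2\bigr).
\end{equation}
The first bracket equals $2([L_+,L_-]Y,Y)$. By integration by parts, this is
\[
8s\bigl((\nabla^2\varphi)\nabla Y,\nabla Y\bigr)
+8s^3\bigl(\nabla^2\varphi(\nabla\varphi,\nabla\varphi)Y,Y\bigr)
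-2s\bigl((\Delta^2\varphi)Y,Y\bigr),
\]
which is at least $cs\mathcal E$ for large $s$, with $c>0$.

For the second bracket put $\Theta=-i\pa_\theta$. Then
$\pa_t=r^{-1}e^{-i\theta}\Theta$ and $\pa_t^*=r^{-1}e^{i\theta}(\Theta+1)$, so
\[
\|\pa_tY\|^2-\|\pa_t^*Y\|^2=-r^{-2}\bigl(2(\Theta Y,Y)+\|Y\|^2\bigr).
\]
Now $\Theta Y=re^{i\theta}(PY\mp LY)$. Integrating by parts in $x$ for each
fixed $\theta$, we obtain
\begin{equation}\label{theta}
\int_0^{2\pi}\left|\int_\Omega(\Theta Y)\ov Y\,dx\right|d\theta
\le Cr\bigl(\|PY\|\,\|Y\|+\mathcal E\bigr).
\end{equation}
Thus \eqref{comm} gives
\[
cs\mathcal E\le2\|PY\|^2+Cr^{-1}\mathcal E+Cr^{-2}\|Y\|^2 .
\]
If $s\ge s_0/r$ and $s_0$ is large, the last two terms are absorbed, and
$s\mathcal E\le C\|PY\|^2$.

The maximum over $\theta$ of $\int_\Omega|Y|^2dx$ is at most its mean plus its
total variation. By \eqref{theta} and $s^{-2}\le r$,
\[
\max_\theta\int_\Omega|Y|^2dx\le\|Y\|^2+Cr\bigl(\|PY\|\,\|Y\|+\mathcal E\bigr)
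\le\frac{Cr}{s}\|PY\|^2 .
\]
Since $\|W\|_1^2\le C\mathcal E$, the estimate follows for compactly supported
$W$. By density it holds for $C^2$ functions with zero Cauchy data.

In general, let $\varrho(x)$ be the distance to $\pa\Omega$ and $x'$ the nearest
boundary point. Set
\[
W^\flat(x,t)=\chi(\varrho(x))\bigl(W(x',t)-\varrho(x)\pa_\nu W(x',t)\bigr).
\]
The cut-off $\chi$ equals $1$ near $0$. We take its support so small that
$\varphi\le\beta'$ on the support of $W^\flat$, for a fixed $\beta'<\beta$.
Then $\|W^\flat\|_{C^2}\le C_1\cB(W)$, and $W-W^\flat$ has zero Cauchy data.
Apply the estimate to $W-W^\flat$. The terms involving $W^\flat$ are at most
$C_1se^{2s\beta'}\cB(W)^2\le C_1e^{2s\beta}\cB(W)^2$.
\end{proof}

From now on
\[
\varphi(x)=e^{\lambda|x-x_0|^2},\qquad x_0\notin\ov\Omega,\quad\lambda>0 .
\]
This weight satisfies the assumptions of Lemma \ref{L2}. We also need the
classical elliptic estimate (H\"ormander \cite[Chapter 8]{Ho}). Let $A$ be a
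uniformly elliptic second-order operator with real $C^1$ principal coefficients
and bounded lower-order coefficients. If $\lambda$ is fixed large, then
$|a|_2^2\le Cs|Aa|_0^2$ for $a\in H_0^2(\Omega)$ and large $s$. The constants
depend on $A$ only through its ellipticity constant and these bounds.
Subtracting $a^\flat$ as above, we get
\begin{equation}\label{ellcar}
|a|_2^2\le Cs|Aa|_0^2+C_1e^{2s\beta}\cB(a)^2
\end{equation}
for $a\in C^3(\ov\Omega)$ with Cauchy data supported in $\Sigma$.

Let $\DD$ be an admissible disc and $\gamma=\pa\DD$. We subtract the two
systems and apply the mean value formula in the convex set $K'$. With
$q=R(x,Z_2)$, this gives
\begin{equation}\label{diff}
(\pa_t+\Delta)w=-qf+A_1w+cv,\qquad(\pa_t-\Delta)v=A_2w+A_3v
\end{equation}
on $\ov\Omega\times\ov\DD$. Here $A_1$ and $A_3$ are first-order operators in
$x$. The operator $A_2$ has order two, with principal coefficients
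\begin{equation}\label{princ}
\int_0^1\pa_{p_j}B_i\bigl(x,Z_2+\sigma(Z_1-Z_2)\bigr)\,d\sigma .
\end{equation}
All coefficients are bounded in $C^{n-1}$, and $q$ is bounded in $C^n$,
uniformly in $\DD$. Put
\[
g=(w,\pa_\nu w,v,\pa_\nu v)|_{\pa\Omega},\qquad
\eta(\gamma)=\|g\|_{C^5(\pa\Omega\times\gamma)} .
\]

\begin{lemma}\label{L3}
Assume {\rm(A)}, \eqref{nonzero} and \eqref{convex}. Fix $\lambda$ large and
then $r$ small. Let $\gamma$ have diameter $[0,2r]$ if $t_0=0$, and $[T-2r,T]$
if $t_0=T$. If $g|_{\pa\Omega\times\gamma}$ is supported in
$\Sigma\times\gamma$, then for all large $s$,
\[
|f|_0^2+\|w\|_2^2+\|v\|_1^2\le C(s)D_0^2+C_1e^{2s\beta}\eta(\gamma)^2 .
\]
\end{lemma}

\begin{proof}
{\it First Step: elimination of $f$.}
By \eqref{nonzero} and Lemma \ref{L1}, $|q|\ge1/(2M)$ on
$\ov\Omega\times\ov\DD$ if $r$ is small. Then $\wt w=w/q$ satisfies
\begin{equation}\label{div}
(\pa_t+\Delta)\wt w=-f+\wt A_1\wt w+\wt cv,\qquad
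(\pa_t-\Delta)v=\wt A_2\wt w+A_3v .
\end{equation}
Here $\wt A_1$ has order one and $\wt A_2=A_2\circ q$. The coefficients are
bounded in $C^{n-2}$ independently of $r$. For $y=\pa_t\wt w$ and $z=\pa_tv$ we
obtain
\begin{equation}\label{yz}
(\pa_t+\Delta)y=\pa_t(\wt A_1\wt w+\wt cv),\qquad
(\pa_t-\Delta)z=\pa_t(\wt A_2\wt w+A_3v).
\end{equation}
Set
\[
a=\wt w(\cdot,t_0),\qquad E=\|y\|_2^2+\|z\|_1^2+\|v\|_1^2 .
\]
Since $t_0\in\gamma$, integration of $y$ along $\gamma$ gives
\begin{equation}\label{volt}
\|\wt w\|_2^2\le C(|a|_2^2+E).
\end{equation}
Consequently
\begin{equation}\label{rhs}
\|(\pa_t+\Delta)y\|_1^2+\|(\pa_t-\Delta)z\|_0^2+\|(\pa_t-\Delta)v\|_0^2
\le C(|a|_2^2+E).
\end{equation}

\smallskip\noindent{\it Second Step: application of Lemma \ref{L2}.}
Let $W$ be one of $y,\pa_1y,\dots,\pa_dy,z,v$. Its Cauchy data are supported in
$\Sigma\times\gamma$, and $\cB(W)\le C_1\eta(\gamma)$. This is immediate for
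$y,z,v$, and it also holds for $a$. For $W=\pa_iy$, the Cauchy data are linear
expressions in tangential derivatives of $y$ of order at most two, tangential
derivatives of $\pa_\nu y$ of order at most one, and $\Delta y$. By \eqref{yz},
the trace of $\Delta y$ is in turn a linear expression in derivatives of $g$ of
order at most two. This proves the claim.

We add the estimates of Lemma \ref{L2} for these functions and use \eqref{rhs}.
For large $s$ the term $CE$ is absorbed, and
\begin{equation}\label{main}
sE+\frac sr|z(\cdot,t_0)|_0^2\le C|a|_2^2+C_1e^{2s\beta}\eta(\gamma)^2 .
\end{equation}

\smallskip\noindent{\it Third Step: estimate of $a$.}
We claim that
\begin{equation}\label{a}
|a|_2^2\le C(s)D_0^2+C_1e^{2s\beta}\eta(\gamma)^2 .
\end{equation}
For $t_0=T$ this is clear from the definition of $D_0$. For $t_0=0$ the
function $a$ is not among the data, but \eqref{div} gives
\[
\wt A_2(0)a=z(\cdot,0)-(\Delta+A_3(0))v(\cdot,0).
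\]
The coefficients at $t=0$ are real. By \eqref{nonzero}, \eqref{convex} and
\eqref{princ}, the operator $\wt A_2(0)$ is uniformly elliptic, and it does not
depend on $r$. We fix $\lambda$ so that \eqref{ellcar} holds for it. Then
\eqref{main} yields
\begin{align*}
|a|_2^2&\le Cs|z(\cdot,0)|_0^2+C(s)D_0^2+C_1e^{2s\beta}\eta(\gamma)^2\\
&\le Cr|a|_2^2+C(s)D_0^2+C_1e^{2s\beta}\eta(\gamma)^2 .
\end{align*}
Since $C$ is independent of $r$, we may fix $r$ with $Cr\le1/2$. This proves
\eqref{a}.

Finally, \eqref{div} and \eqref{volt} give
$|f|_0^2+\|w\|_2^2\le C(|a|_2^2+E)$. The lemma follows from \eqref{main} and
\eqref{a}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\Sigma=\pa\Omega\setminus\Gamma$ and $x_1\in\Omega_\Gamma$. There is a unit
vector $e$ with $(x-x_1)\cdot e<0$ on the compact set $\Sigma$. Put
$x_0=x_1-\ell e$ with $\ell$ large. Then $x_0\notin\ov\Omega$, and
\[
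|x-x_0|^2-|x_1-x_0|^2=|x-x_1|^2+2\ell(x-x_1)\cdot e<0,\qquad x\in\Sigma .
\]
So we can choose $\beta<\varphi(x_1)$ with $\varphi<\beta$ on $\Sigma$.

Since $g=0$ on $\Gamma\times I$, the identity theorem gives $g=0$ on
$\Gamma\times\mathcal G$. By continuity, $g=0$ on $\Gamma\times\gamma$. As
$D_0=0$, Lemma \ref{L3} gives
\[
|f|_0^2+\|w\|_0^2+\|v\|_0^2\le C_1e^{2s\beta}.
\]
Letting $s\to\infty$, we find that $f(x)=w(x,t)=v(x,t)=0$ whenever
$\varphi(x)>\beta$ and $t\in\gamma$. In particular this holds at $x_1$. By the
maximum principle and the identity theorem, $w(x_1,\cdot)$ and $v(x_1,\cdot)$
vanish on $\mathcal G$, and hence on $[0,T]$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We take $\Sigma=\pa\Omega$ and fix $x_0$, $\lambda$, $\beta$ and $r\le T/4$ as
in Lemma \ref{L3}. Put $\ep=D(\pa\Omega)$ and $\Lambda=\log(e+1/\ep)$. In view
of the a priori bounds, we may assume in (i) that $\ep$ is small. If $\ep=0$,
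then $g=0$, and negative powers of $\Lambda$ are read as $0$.

\smallskip\noindent{\it First Step: continuation of the data to the circles.}
We show that
\begin{equation}\label{eta}
\eta(\gamma)\le C\Lambda^{-(N-d-9)}
\end{equation}
for every circle $\gamma$ with radius $r$ and center $t_c\in[r,T-r]$.

The function $g:\mathcal G\to L^2(\pa\Omega)^4$ is bounded and holomorphic.
Since $\pa_tg$ is bounded, $\sup_{t\in I}\|g(t)\|\le C\ep^{1/2}$. The discs
$|t-t_c|\le r/2$ lie in one compact subset of $\mathcal G$. Apply the
two-constants theorem to the subharmonic function $\log\|g\|$ on $\mathcal G$,
slit along a compact subinterval of $I$. It gives $\mu>0$ such that
$\|g(t)\|\le C\ep^\mu$ on all these discs.

Write $g(t)=\sum_{j\ge0}g_j((t-t_c)/r)^j$. Cauchy's inequalities and the bound
for $g$ in $C^{n-1}(\pa\Omega\times\gamma)$ give
\[
\|g_j\|\le C2^j\ep^\mu,\qquad\sum_jj^{2(n-1)}\|g_j\|^2\le C .
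\]
We split the series at $J=\lfloor\frac\mu2\log_2(1/\ep)\rfloor$ and obtain
\[
\|g\|_{L^2(\pa\Omega\times\gamma)}\le C\bigl(2^J\ep^\mu+J^{-(n-1)}\bigr)
\le C\Lambda^{-(n-1)} .
\]
The manifold $\pa\Omega\times\gamma$ has dimension $d$, so $H^\sigma\subset C^5$
for $\sigma=6+\lfloor d/2\rfloor$. Interpolation between $L^2$ and $H^{n-1}$
gives $\eta(\gamma)\le C\Lambda^{-(n-1-\sigma)}$. Since $n-1-\sigma\ge N-d-9$,
this proves \eqref{eta}.

\smallskip\noindent{\it Second Step: proof of {\rm(i)}.}
Lemma \ref{L3} with one fixed large $s$ and \eqref{eta} yield
\begin{equation}\label{fest}
\|f\|_{L^2(\Omega)}\le C\bigl(D_0+\Lambda^{-(N-d-9)}\bigr).
\end{equation}
Every $t\in[0,T]$ lies on one of the circles in the First Step. On this circle
we apply Lemma \ref{L2} to $w,\pa_1w,\dots,\pa_dw,v$, using \eqref{diff}.
The first equation of \eqref{diff} gives the trace of $\Delta w$, so
$\cB(\pa_iw)\le C(\eta(\gamma)+\|f\|_{C^2(\ov\Omega)})$. For a fixed large $s$
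the terms $\|w\|_2^2+\|v\|_1^2$ are absorbed, and we get
\[
\|(w,v)(\cdot,t)\|_{L^2(\Omega)}^2
\le C\bigl(\eta(\gamma)^2+\|f\|_{C^2(\ov\Omega)}^2\bigr).
\]
Since $N/2>2+d/2$, we have
$\|f\|_{C^2}^2\le C\|f\|_{L^2}\|f\|_{H^N}\le C\|f\|_{L^2}$. Now \eqref{eta} and
\eqref{fest} prove (i).

\smallskip\noindent{\it Third Step: proof of {\rm(ii)}.}
We use a dimension count in the spirit of Mandache \cite{Ma}. Let $l=2N+6$ and
let $V\in C_0^\infty(0,1)$ satisfy $\|V\|_{C^l}\le1$. Extend $V$ to an even
$2$-periodic function, and set
\begin{gather*}
\phi(t)=e^{(T-t)(\pa_x^2-V/2)}1,\qquad
\psi(t)=e^{t(\pa_x^2-V/2)}\frac1{\phi(0)},\\
u=-2\log\phi,\qquad m=\phi\psi .
\end{gather*}
A direct calculation shows that $(u,m)$ solves \eqref{mfg}, with $u(\cdot,T)=0$
and $m(\cdot,0)=1$. Condition (N) holds by symmetry. The maximum principle
bounds $\phi,\psi$ above and away from zero. Energy estimates on $\R/2\mathbb Z$
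bound $\pa_t^i\phi$ and $\pa_t^i\psi$ in $C([0,T];H^{l-2i})$ for $i\le N+2$.
Thus $(V,u,m)\in\cS(N,M)$ with a fixed $M$.

Cover $[2^{-j},T-2^{-j}]$ by at most $Cj$ intervals, each of which is the middle
half of the real diameter of an admissible disc. Near the endpoints, discs of
dyadic sizes suffice. At each center record the first $j$ Taylor coefficients
in $t$ of $u$ and $m$ at $x=0,1$. This gives a vector $\Pi(V)\in\R^{k-1}$ with
$k\le Cj^2$, which depends continuously on $V$.

Fix $0\ne\chi\in C_0^\infty(0,1)$ with $\|\chi\|_{C^l}\le1$. For a unit vector
$b\in\R^k$ set
\[
V_b(x)=k^{-l}\sum_{i=1}^kb_i\,\chi(kx-i+1).
\]
Then $\|V_b\|_{C^l}\le1$ and $\|V_b-V_{-b}\|_{L^2}=2\|\chi\|_{L^2}k^{-l-1/2}$.
By the Borsuk--Ulam theorem, $\Pi(V_b)=\Pi(V_{-b})$ for some $b$. By Lemma
\ref{L1} and Cauchy's inequalities, the corresponding boundary values differ by
at most $C2^{-j}$ on $[2^{-j},T-2^{-j}]$. They are uniformly Lipschitz in $t$,
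so the same holds on $[0,T]$. The normal derivatives vanish. This proves (ii)
with $\ell=2l+1$. \qed

\section{Determination of the costs from the density}

In this section we prove Theorem \ref{T3}. We use the following estimate on a
real time interval. Its two signs are equivalent by time reversal.

\begin{lemma}[Fursikov and Imanuvilov \cite{FI}]\label{L4}
Let $G$ be a smooth bounded domain, let $\omega_0\Subset G$ be a ball, and let
$J=(t_1,t_2)$. There is a positive $h\in C^2(\ov G)$, equal to a constant $h_0$
on $\pa G$ and less than $h_0$ in $G$, with the following property. Put
$\xi(t)=((t-t_1)(t_2-t))^{-1}$ and $\alpha=-h(x)\xi(t)$. Then
\begin{multline*}
\int_{G\times J}\Bigl(\frac{|\pa_tY|^2}{s\xi}+s\xi|\nabla Y|^2
+s^3\xi^3|Y|^2\Bigr)e^{2s\alpha}dxdt\\
\le C\int_{G\times J}|(\pa_t\pm\Delta)Y|^2e^{2s\alpha}dxdt
+C\int_{\omega_0\times J}s^3\xi^3|Y|^2e^{2s\alpha}dxdt
\end{multline*}
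for all large $s$ and all $Y\in L^2(J;H^2(G))\cap H^1(J;L^2(G))$ with
$\pa_\nu Y=0$ on $\pa G\times J$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
{\it First Step: a transport equation for $w$.}
We use a logarithmic form of the Hopf--Cole variables (see Gu\'eant \cite{Gu}).
The function $\wh u_k=-u_k-2\log m_k$ satisfies
\[
\pa_t\wh u_k-\Delta\wh u_k+\tfrac12|\nabla\wh u_k|^2=V_k+F(x,m_k),\qquad
\pa_\nu\wh u_k=0 .
\]
Put $\wh w=\wh u_1-\wh u_2$ and $\rho=\log m_1-\log m_2=-(w+\wh w)/2$. Then
\begin{equation}\label{sym}
-\pa_tw-\Delta w+b\cdot\nabla w=f+c\rho,\qquad
\pa_t\wh w-\Delta\wh w+\wh b\cdot\nabla\wh w=f+c\rho,
\end{equation}
where $b=\frac12\nabla(u_1+u_2)$ and $\wh b=\frac12\nabla(\wh u_1+\wh u_2)$.
The coefficients $b,\wh b,c$ are bounded in $C^3$, and $\rho$ is the product of
$v$ and a function bounded in $C^3$. Adding the two equations, we obtain
\[
\pa_tw-\tfrac12(b-\wh b)\cdot\nabla w
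=-f-\pa_t\rho+\Delta\rho-\wh b\cdot\nabla\rho-c\rho .
\]
Fix a ball $\omega_0\Subset\omega$ and put $J_0=(T-\tau,T)$. We may take $\tau$
so small, depending only on $M,\omega_0,\omega$, that the characteristics
through $\omega_0\times J_0$ stay in $\omega$ until time $T$. Integration along
them gives
\begin{equation}\label{transp}
\|(w,\wh w)\|_{H^1(\omega_0\times J_0)}\le C\bigl(\|f\|_{H^1(\omega)}
+\|w(\cdot,T)\|_{H^1(\omega)}+\|v\|_{H^3(\omega\times J_0)}\bigr).
\end{equation}

\smallskip\noindent{\it Second Step: proof of {\rm(i)}.}
By Lemma \ref{L1}, $v=0$ on $\omega\times(0,T)$. So \eqref{transp} gives
$w=\wh w=0$ on $\omega_0\times J_0$. We use Lemma \ref{L4} on $G\times J_0$,
where $f=0$. For small $\ep>0$ choose $\chi\in C_0^\infty(G)$ equal to $1$ on
$\{h\le h_0-\ep\}$. Apply the lemma to $\chi w$ and $\chi\wh w$, and absorb the
lower-order terms of \eqref{sym}. If $t_c$ is the midpoint of $J_0$, we obtain
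\[
\int_{G\times J_0}\chi^2(w^2+\wh w^2)e^{2s\alpha}dxdt
\le Ce^{-2s(h_0-\ep)\xi(t_c)} .
\]
Letting $s\to\infty$ and then $\ep\to0$ shows that $w=\wh w=0$ wherever
$h(x)\xi(t)<h_0\xi(t_c)$. For each $x\in G$ this set contains an interval of
times. By analyticity, $w=v=0$ in $G\times(0,T)$. Hence $D(\pa\Omega)=0$, and
Theorem \ref{T1} with $t_0=0$ proves (i).

\smallskip\noindent{\it Third Step: proof of {\rm(ii)}.}
Let $\mathcal D$ be the sum of the norms on the right-hand side of (ii).
By \eqref{sym} at $t=T$,
\begin{equation}\label{atT}
\|\pa_t\wh w(\cdot,T)-f\|_{L^2(\Omega)}+\|\pa_tw(\cdot,T)+f\|_{L^2(\Omega)}
\le C\mathcal D .
\end{equation}
So $\zeta:=-\pa_t(w+\wh w)(\cdot,T)\in H^1(\Omega)$ satisfies
$\|\zeta\|_{L^2}\le C\mathcal D$. We now join the two equations into one forward
equation on $J=(T-\tau,T+\tau)$. With $\cA$ as in Section 2, set
\[
Y(t)=\begin{cases}\pa_t\wh w(t),&t<T,\\
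-(\pa_tw)(2T-t)-e^{-(t-T)\cA}\zeta,&t>T.\end{cases}
\]
The two values at $t=T$ agree, so Lemma \ref{L4} applies to $Y$ on
$\Omega\times J$. The energy estimate gives
$\int_0^\tau\|e^{-t\cA}\zeta\|_{H^1}^2dt\le C\mathcal D^2$.

Differentiation of \eqref{sym} in $t$ removes $f$. Thus $|(\pa_t-\Delta)Y|$ is
bounded by $C\sum(|W|+|\pa_tW|)$, evaluated at time $\min\{t,2T-t\}$. Here $W$
runs over $w,\wh w$ and their first spatial derivatives. The weight $\alpha$ is
negative, symmetric about $T$, and increasing in $t$ on $J_0$. Hence
\[
|W(x,t)|^2e^{2s\alpha(x,t)}\le2|W(x,T)|^2
+2\tau\int_{J_0}|\pa_tW(x,t')|^2e^{2s\alpha(x,t')}dt',\qquad t\in J_0 .
\]
It follows that
\[
\int_{\Omega\times J}|(\pa_t-\Delta)Y|^2e^{2s\alpha}dxdt
\le C\int_{\Omega\times J}(|Y|^2+|\nabla Y|^2)e^{2s\alpha}dxdt+C\mathcal D^2 .
\]
Moreover $\|Y\|_{L^2(\omega_0\times J)}\le C\mathcal D$ by \eqref{transp}.
For a fixed large $s$, Lemma \ref{L4} therefore bounds the norm of $Y$ in
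$H^1(T-\tau/2,T+\tau/2;L^2(\Omega))$ by $C\mathcal D$. In particular
$\|Y(T)\|_{L^2(\Omega)}\le C\mathcal D$. Since $Y(T)=\pa_t\wh w(\cdot,T)$,
the estimate \eqref{atT} gives $\|f\|_{L^2(\Omega)}\le C\mathcal D$.
\end{proof}

\end{document}
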